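\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),nosep}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\TV}{TV}

\title{Optimal regret of online primal-dual splitting,\\
with an application to dynamic electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

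\begin{document}
\maketitle

\begin{abstract}
Predictive online primal-dual methods spend one splitting step on each frame of a dynamic inverse problem. Their regret theory has so far concerned duality gaps and modified objectives and, for nonconvex problems, has required errors with a bounded sum. For Lipschitz regularisers, we bound the dynamic regret of the objective itself, and allow errors that persist for all time. With two damping terms, we replace the number $N$ of frames in the classical rates by $\sqrt{NV}$, where $V$ is the variation of the data. For convex problems, we prove that no deterministic method of comparable cost does better. We verify the local assumptions for electrical impedance tomography under a null space condition, in place of injectivity.
\end{abstract}

\section{Introduction}

In process monitoring by electrical impedance tomography (EIT), data frames arrive faster than a regularised reconstruction can be computed from any one of them. They also keep arriving for as long as the process runs. A theory for such applications has to say how good the reconstructions are when a fixed amount of work is spent on each frame, and it has to tolerate noise that never dies out.

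We consider the frame-wise objectives
\begin{equation}\label{eq:J}
  J_k(x) := F_k(x)+E_k(x)+G_k(K_kx),
\end{equation}
where $F_k$ and $G_k$ are convex, $K_k$ is linear, and the data term $E_k$ is smooth but possibly nonconvex. In EIT, $F_k$ bounds the conductivity and $G_k\circ K_k$ is a multiple of the total variation. An online method produces $x^k$ on seeing $J_k$. It is judged by the \emph{dynamic regret}
\begin{equation}\label{eq:regret}
  \Reg_N := \sum_{k=1}^N \bigl(J_k(x^k)-J_k(\bar x^k)\bigr)
\end{equation}
against a \emph{comparison sequence} $\bar x^k$, such as the ground truth. For convex Lipschitz objectives on a bounded set, subgradient methods achieve $O(\sqrt{N(1+P)})$, where $P$ is the path length of $\bar x^k$, or its accumulated deviation from a dynamical model \cite{zinkevich,hall,ader}. Forward-backward splitting achieves $O(1+P)$, but with total variation it has to solve a denoising problem on every frame.

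The predictive primal-dual methods of Valkonen \cite{predict} and of Dizon, Jauhiainen, and Valkonen \cite{better} instead apply $K_k$ and $K_k^*$ once per frame. In \cite{source}, the latter authors allow nonconvex $E_k$ and inexact gradients. Their main result, \cite[Theorem 2.12]{source}, bounds a sum of Lagrangian duality gaps. It also underlies the recent single-loop methods of \cite{singleloop}. That result has three limitations. First, it does not bound \eqref{eq:regret}: the function value estimate derived from it compares a modified objective with its \emph{largest} value over a comparison set. Second, its local version needs a global monotonicity-like inequality and nearby primal-dual critical points, and the running \emph{sum} of the errors has to stay below a fixed threshold. Third, it is verified for EIT only when the linearised forward operator is injective, which excludes meshes with more nodes than measurements.

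We suppose throughout that $G_k\circ K_k$ is $\ell$-Lipschitz. In Section~\ref{sec:pd}, for the unchanged method of \cite{source}, we will
\begin{enumerate}[label=(\alph*)]\itshape
\item bound both the duality gaps and the regret \eqref{eq:regret} under purely local assumptions, with a moving average of the errors in place of their sum.
\end{enumerate}
The resulting rates are those of subgradient methods. It is natural to hope for the rate of forward-backward splitting instead. In Section~\ref{sec:damped}, we show that this is impossible, and find the true rate. Let $V$ be the accumulated change of $\nabla E_k$, and $n:=\min\{N,\sqrt{NV/\ell}\}$. We will
\begin{enumerate}[label=(\alph*),start=2]\itshape
\item prove, for a damped version of the method, regret bounds of the orders
\begin{equation}\label{eq:rates}
  \ell R\sqrt{n\min\{1+P/R,\,n\}}
  \qquad\text{and}\qquad
  \bigl(\ell^4n^2S/\gamma_0\bigr)^{1/3},
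\end{equation}
the first for convex problems on a set of diameter $R$, and the second for $\gamma_0$-strongly convex problems and squared path length $S$, together with their local nonconvex versions; and
\item prove matching lower bounds for all deterministic methods that apply $K$ and $K^*$ a bounded number of times per frame.
\end{enumerate}
The first rate is sharp for all $N$ and $P$ and all $V\ge\ell/N$, and the second in an explicit range of $S$. For bounded $P$ and $V$, the regret thus drops from $N^{1/2}$ to $N^{1/4}$. If the gradient of a strongly convex problem drifts by $\varepsilon$ on every frame, the average regret drops from $\varepsilon^{2/3}$ to $\varepsilon$. In Section~\ref{sec:eit}, we will
\begin{enumerate}[label=(\alph*),start=4]\itshape
\item verify the local assumptions for EIT under a null space condition, and bound the reconstruction error by a multiple of the noise level on all sufficiently late frames.
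\end{enumerate}

Regret bounds in terms of gradient variation are known for smooth losses \cite{sword} and, for static comparison points, with a fixed nonsmooth term \cite{gradual}. The optimal tracking error for smooth strongly convex problems is determined in \cite{madden}. The recent works \cite{kamijima,hallak} treat time-varying composite problems using the proximal map of the nonsmooth term. Regularised primal-dual dynamics are known to track critical points locally \cite{tang,vaquero}, and \cite{vaquero} also employs a slowly moving outer variable. The regularisation theory of \cite{regtheory} controls time-averaged reconstruction errors, given the accuracy of the algorithm. We are not aware of an earlier occurrence of \eqref{eq:rates} with $n<N$.

Several of our tools are borrowed. The basic one-step estimate follows \cite{better,source}. The dual damping is Nesterov's smoothing \cite{nesterov}, and the primal damping is the averaged proximal centre of \cite{sgda}. The two are combined for static min-max problems in \cite{li}. Lemma~\ref{lem:residual} quantifies the familiar monotonicity of fixed point residuals \cite{heyuan}. The lower bound combines resisting oracles and chain operators \cite{nemirovsky,ouyang} with the division into epochs of \cite{ader}.

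\paragraph{Additional notation}
All spaces are real Hilbert spaces. We write $B(x,\delta)$ for the closed ball, $t_+:=\max\{t,0\}$, and $G^*$ for the Fenchel conjugate. In Sections \ref{sec:pd} and \ref{sec:damped}, $C$ is an absolute constant that may change between occurrences.

\section{Online primal-dual proximal splitting with persistent errors}
\label{sec:pd}

We recall the method of \cite{source}, with constant step lengths $\tau,\sigma>0$ and $u=(x,y)$.

\begin{algo}[Predictive online primal-dual proximal splitting]\label{alg:pd}
Pick $u^0$. For $k\ge1$, form a prediction $\breve u^k=(\breve x^k,\breve y^k)$ and an estimate $g^k$ of $\nabla E_k(\breve x^k)$. Then set
\[
  x^k:=\prox_{\tau F_k}(\breve x^k-\tau g^k-\tau K_k^*\breve y^k),
  \qquad
  y^k:=\prox_{\sigma G_k^*}\bigl(\breve y^k+\sigma K_k(2x^k-\breve x^k)\bigr).
\]
\end{algo}

With the \emph{residual} $v^k=(v_x^k,v_y^k):=u^k-\breve u^k$, the step is equivalent to
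\begin{equation}\label{eq:implicit}
  0\in\begin{pmatrix}\partial F_k(x^k)+g^k+K_k^*y^k\\ \partial G_k^*(y^k)-K_kx^k\end{pmatrix}+M_kv^k,
  \qquad
  M_k:=\begin{pmatrix}\tau^{-1}\Id&-K_k^*\\-K_k&\sigma^{-1}\Id\end{pmatrix}.
\end{equation}

\subsection{Assumptions}

\begin{assumption}[Structure]\label{ass:basic}
For all $k\ge0$:
\begin{enumerate}
\item $F_k:X_k\to(-\infty,\infty]$ is convex, proper, and lower semicontinuous, $E_k$ is finite on $\dom F_k$, and $G_k:Y_k\to\R$ is convex and $D$-Lipschitz.
\item $K_k:X_k\to Y_k$ is linear with $\norm{K_k}\le\Lambda$, and $\vartheta:=1-\tau\sigma\Lambda^2>0$. We set $\ell:=D\Lambda>0$.
\item We are given $\bar u^k=(\bar x^k,\bar y^k)$ with $\bar x^k\in\dom F_k$ and $\norm{\bar y^k}\le D$.
\end{enumerate}
\end{assumption}

The points $\bar y^k$ need not be related to dual solutions, and $\bar y^k=0$ is allowed. Note that $\dom G_k^*\subset B(0,D)$. We work with the norm given by
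\begin{equation}\label{eq:norm}
  |u|_k^2:=\tau\iprod{M_ku}{u}=\norm{x}^2-\tau\sigma\norm{K_kx}^2+\tau\sigma\norm{\sigma^{-1}y-K_kx}^2 .
\end{equation}
By Young's inequality,
\begin{equation}\label{eq:normbounds}
  \vartheta\max\bigl\{\norm{x}^2,\tfrac\tau\sigma\norm{y}^2\bigr\}\le|u|_k^2\le2\norm{x}^2+2\tfrac\tau\sigma\norm{y}^2 .
\end{equation}
We write $s_k:=|u^k-\bar u^k|_k$ and $\breve s_k:=|\breve u^k-\bar u^k|_k$, and measure the \emph{prediction errors} by
\begin{equation}\label{eq:prederr}
  p_k:=(\breve s_k-s_{k-1})_+
  \qquad\text{and}\qquad
  \epsilon_k:=\frac{\breve s_k^2-s_{k-1}^2}{2\tau}.
\end{equation}

\begin{example}
Let $\breve u^k=(W_kx^{k-1},T_ky^{k-1})$ for a map that is nonexpansive from $|\cdot|_{k-1}$ to $|\cdot|_k$, with $T_k0=0$. Taking $\bar y^k=0$ gives $p_k\le\norm{W_k\bar x^{k-1}-\bar x^k}$. This covers the identity predictor when $K_k$ is fixed, however $F_k$, $E_k$, and $G_k$ change.
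\end{example}

The next assumption is the first inequality of \cite[Assumption 2.5\,(ii)]{source}, except that we allow $\gamma<0$.

\begin{assumption}[Three-point inequality]\label{ass:three}
There are $\delta\in(0,\infty]$, $\gamma\in\R$, $\lambda\in[0,\vartheta/\tau]$, and $e_k\ge0$ such that, whenever $\breve x^k\in B(\bar x^k,\delta)$, all $x\in B(\bar x^k,\delta)\cap\dom F_k$ satisfy
\[
  \iprod{g^k}{x-\bar x^k}\ge E_k(x)-E_k(\bar x^k)+\frac\gamma2\norm{x-\bar x^k}^2-\frac\lambda2\norm{x-\breve x^k}^2-e_k .
\]
\end{assumption}

If $\delta<\infty$, we have to keep the iterates in the ball. For $\mu>0$ and $\bar r_k\ge0$, we define the moving average $\Psi_0:=s_0^2$ and
\begin{equation}\label{eq:Psi}
  \Psi_k:=(1-\omega)\Psi_{k-1}+\omega\psi_k,
  \qquad
  \omega:=\frac{\mu\tau}{4+2\mu\tau},
  \qquad
  \psi_k:=\frac{20p_k^2}{(\mu\tau)^2}+\frac8\mu\Bigl(\bar r_k+\frac{4D^2}\sigma\Bigr).
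\end{equation}

\begin{assumption}[Local growth]\label{ass:local}
If $\delta<\infty$, then for some $\mu\in(0,1/\tau]$ and $r_k\ge0$, and for all $1\le k\le N$:
\begin{enumerate}
\item $J_k(x)-J_k(\bar x^k)+\frac\gamma2\norm{x-\bar x^k}^2\ge\frac\mu2\norm{x-\bar x^k}^2-r_k$ for all $x\in B(\bar x^k,\delta)$.
\item $\Psi_k\le\frac23\vartheta\delta^2$ for $\bar r_k:=r_k+e_k$.
\end{enumerate}
\end{assumption}

Part (i) concerns the whole objective, so the growth may come from the regulariser. Part (ii) holds for \emph{all} $N$ as soon as $s_0^2$ and each individual $\psi_k$ are at most $\frac23\vartheta\delta^2$. It suffices that $\sigma$ is large and that the errors are uniformly small. Isolated larger errors are also allowed.

\subsection{Regret analysis}

The algorithm only sees the data term through $g^k$. We therefore first work with the convex model
\[
  h_k(x):=[F_k+G_k\circ K_k](x)-[F_k+G_k\circ K_k](\bar x^k)+\iprod{g^k}{x-\bar x^k}+\frac\lambda2\norm{x-\breve x^k}^2 .
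\]
We also write $\varrho_k:=\norm{\sigma^{-1}v_y^k-K_kv_x^k}$ for the norm of the dual component of $M_kv^k$.

\begin{lemma}[One-step estimate]\label{lem:step}
Let Assumption~\ref{ass:basic} hold and $0\le\tau\lambda\le\vartheta$. Then
\[
  h_k(x^k)+\frac{s_k^2}{2\tau}\le\frac{\breve s_k^2}{2\tau}+2D\varrho_k-\frac\sigma2\varrho_k^2
  \le\frac{\breve s_k^2}{2\tau}+\frac{2D^2}{\sigma}.
\]
\end{lemma}

\begin{proof}
Let $\tilde y\in\dom G_k^*$. We test \eqref{eq:implicit} with $u^k-(\bar x^k,\tilde y)=(u^k-\bar u^k)-(0,\tilde y-\bar y^k)$. The convexity of $F_k$ and $G_k^*$, and Pythagoras' identity for $\iprod{M_kv^k}{u^k-\bar u^k}$, give
\begin{multline}\label{eq:tested}
  F_k(x^k)-F_k(\bar x^k)+\iprod{g^k}{x^k-\bar x^k}
  +\bigl[\iprod{K_kx^k}{\tilde y}-G_k^*(\tilde y)\bigr]-\bigl[\iprod{K_k\bar x^k}{y^k}-G_k^*(y^k)\bigr]\\
  \le\frac{\breve s_k^2-s_k^2-|v^k|_k^2}{2\tau}+\varrho_k\norm{\tilde y-\bar y^k}.
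\end{multline}
Take $\tilde y\in\partial G_k(K_kx^k)$. Then the first bracket equals $G_k(K_kx^k)$, the second is at most $G_k(K_k\bar x^k)$, and $\norm{\tilde y-\bar y^k}\le2D$. By \eqref{eq:norm}, $|v^k|_k^2\ge\tau\lambda\norm{v_x^k}^2+\tau\sigma\varrho_k^2$. This proves the first inequality. The second follows by maximising over $\varrho_k$.
\end{proof}

The next lemma replaces the a priori and a posteriori estimates of \cite{source}. No global assumption on $E_k$ is needed, because convexity extends a lower bound on $h_k$ beyond the ball.

\begin{lemma}[Confinement]\label{lem:confine}
In the setting of Lemma~\ref{lem:step}, let $\delta<\infty$, $0<\mu\tau\le1$, and $\bar r_k\ge0$. For $1\le k\le N$, suppose that $\Psi_k\le\frac23\vartheta\delta^2$, and that $\breve x^k\in B(\bar x^k,\delta)$ implies
\begin{equation}\label{eq:modelgrowth}
  h_k(x)\ge\frac\mu2\norm{x-\bar x^k}^2-\bar r_k\quad\text{for all }x\in B(\bar x^k,\delta).
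\end{equation}
Then $\breve x^k,x^k\in B(\bar x^k,\delta)$ and $s_k^2\le\Psi_k$ for all $1\le k\le N$.
\end{lemma}

\begin{proof}
Let $\kappa:=\mu\tau/2\le1/2$, and suppose that $s_{k-1}^2\le\Psi_{k-1}$. Young's inequality gives $\breve s_k^2\le(1+\kappa/2)s_{k-1}^2+5p_k^2/(\mu\tau)$. Since \eqref{eq:Psi} reads $(1+\kappa)\Psi_k=(1+\kappa/2)\Psi_{k-1}+\kappa\psi_k/2$, we obtain
\begin{equation}\label{eq:conf1}
  \breve s_k^2+2\tau\bar r_k+8\tau D^2/\sigma\le(1+\kappa)\Psi_k\le\vartheta\delta^2 .
\end{equation}
By \eqref{eq:normbounds}, $\breve x^k\in B(\bar x^k,\delta)$, so \eqref{eq:modelgrowth} holds. Lemma~\ref{lem:step} states that
\begin{equation}\label{eq:conf2}
  s_k^2+2\tau h_k(x^k)\le\breve s_k^2+4\tau D^2/\sigma .
\end{equation}

Suppose that $\norm{x^k-\bar x^k}=t\delta$ with $t>1$, and let $z:=\bar x^k+(x^k-\bar x^k)/t\in B(\bar x^k,\delta)$. The function $h_k$ is $\lambda$-strongly convex, and $h_k(\bar x^k)\le\lambda\delta^2/2$. Hence
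\[
  -\bar r_k\le h_k(z)\le\frac{h_k(x^k)}t+\Bigl(1-\frac1t\Bigr)\frac{\lambda\delta^2}2-\frac\lambda{2t}\Bigl(1-\frac1t\Bigr)t^2\delta^2\le\frac{h_k(x^k)}t .
\]
Now \eqref{eq:conf2} and \eqref{eq:conf1} yield $\vartheta t^2\delta^2\le s_k^2\le\breve s_k^2+4\tau D^2/\sigma+2\tau t\bar r_k\le t\vartheta\delta^2$, which is a contradiction. Thus $x^k\in B(\bar x^k,\delta)$.

By \eqref{eq:normbounds}, $s_k^2\le2\norm{x^k-\bar x^k}^2+8\tau D^2/\sigma$. Therefore \eqref{eq:modelgrowth} gives
\[
  2\tau h_k(x^k)\ge\kappa s_k^2-4\tau D^2/\sigma-2\tau\bar r_k .
\]
Inserting this in \eqref{eq:conf2} and using \eqref{eq:conf1}, we get $s_k^2\le\Psi_k$. The claim follows by induction.
\end{proof}

To state the first theorem, write $\mathcal L_k(x,y):=[F_k+E_k](x)+\iprod{K_kx}{y}-G_k^*(y)$. The Lagrangian duality gap is $\mathcal G_k:=\mathcal L_k(x^k,\bar y^k)-\mathcal L_k(\bar x^k,y^k)$.

\begin{theorem}\label{thm:pd}
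Let Assumptions \ref{ass:basic}, \ref{ass:three}, and \ref{ass:local} hold for Algorithm~\ref{alg:pd}. Then
\begin{align}
  \sum_{k=1}^N\Bigl(\mathcal G_k+\frac\gamma2\norm{x^k-\bar x^k}^2+\frac{|v^k|_k^2}{2\tau}-\frac\lambda2\norm{v_x^k}^2\Bigr)
  &\le\frac{s_0^2}{2\tau}+\sum_{k=1}^N(\epsilon_k+e_k),\label{eq:gap}\\
  \Reg_N+\frac\gamma2\sum_{k=1}^N\norm{x^k-\bar x^k}^2
  &\le\frac{s_0^2}{2\tau}+\sum_{k=1}^N(\epsilon_k+e_k)+\frac{2D^2N}\sigma .\label{eq:true}
\end{align}
If $\delta<\infty$, then also $\vartheta\norm{x^k-\bar x^k}^2\le s_k^2\le\Psi_k$ for all $1\le k\le N$.
\end{theorem}

\begin{proof}
By Assumption~\ref{ass:three}, if $x,\breve x^k\in B(\bar x^k,\delta)$, then
\begin{equation}\label{eq:model}
  h_k(x)\ge J_k(x)-J_k(\bar x^k)+\frac\gamma2\norm{x-\bar x^k}^2-e_k .
\end{equation}
If $\delta<\infty$, this and Assumption~\ref{ass:local} verify the hypotheses of Lemma~\ref{lem:confine}, which gives the last claim. In either case, Assumption~\ref{ass:three} and \eqref{eq:model} apply at $x=x^k$. Summing Lemma~\ref{lem:step} over $k$ gives \eqref{eq:true}. Summing \eqref{eq:tested} with $\tilde y=\bar y^k$ gives \eqref{eq:gap}; if some $\bar y^k\notin\dom G_k^*$, that estimate is trivial.
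\end{proof}

\begin{remark}[Comparison with {\cite{source}}]
The estimate \eqref{eq:gap} is the conclusion of \cite[Theorem 2.12]{source} for constant steps, with the growth term moved from the prediction errors to the left. The two sets of hypotheses are not nested: \cite{source} also allows variable steps, non-Lipschitz $G_k$, and zero growth. Neither of the last two can simply be admitted here. If $G_k$ is an indicator function, the regret may be infinite. If $J_k\equiv0$, an arbitrarily small constant gradient error drives the iterates out of every ball.
\end{remark}

\section{Damping and the optimal regret}
\label{sec:damped}

The last term of \eqref{eq:true} grows linearly even if the data do not change, because we allowed the worst possible residual on every frame. We now make the residual contract. To do so, we pull $x$ towards a slowly moving \emph{anchor} $a$, and $y$ towards zero. This requires no further gradients, proximal maps, or applications of $K_k$.

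\begin{algo}[Damped method]\label{alg:damped}
Pick $\theta>0$ and $(x^0,a^0,y^0)$. For $k\ge1$, form a prediction $(\breve x^k,\breve a^k,\breve y^k)$ and an estimate $g^k$ of $\nabla E_k(\breve x^k)$. Then set
\begin{align*}
  x^k&:=\prox_{\tau F_k}\bigl(\breve x^k-\theta(\breve x^k-\breve a^k)-\tau g^k-\tau K_k^*\breve y^k\bigr),\\
  a^k&:=\breve a^k+\theta(\breve x^k-\breve a^k),\\
  y^k&:=\prox_{\frac\sigma{1+\theta}G_k^*}\Bigl(\frac{\breve y^k+\sigma K_k(2x^k-\breve x^k)}{1+\theta}\Bigr).
\end{align*}
\end{algo}

This is Algorithm~\ref{alg:pd} in the primal variable $\mathbf x=(x,a)$, applied to the \emph{lifted problem} with the data term $E_k(x)+\Phi(\mathbf x)$ and the regulariser $G_k^\theta(K_kx)$, where
\[
  \Phi(x,a):=\frac\theta{2\tau}\norm{x-a}^2
  \qquad\text{and}\qquad
  (G_k^\theta)^*:=G_k^*+\frac\theta{2\sigma}\norm{\cdot}^2 .
\]
The regret still refers to the original objectives $J_k$.

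\subsection{Assumptions}

We use the lifted comparison points $\bar{\mathbf x}^k=(\bar x^k,\bar x^k)$. Accordingly, for Algorithm~\ref{alg:damped},
\[
  s_k^2:=|u^k-\bar u^k|_k^2+\norm{a^k-\bar x^k}^2,
  \qquad
  \breve s_k^2:=|\breve u^k-\bar u^k|_k^2+\norm{\breve a^k-\bar x^k}^2,
\]
and \eqref{eq:prederr} and \eqref{eq:Psi} refer to these quantities. The symbols $u^k$ and $v^k$ continue to denote only the $(x,y)$ components.

\begin{assumption}\label{ass:damped}
Assumptions \ref{ass:basic} and \ref{ass:three} hold with $\tau\sigma\Lambda^2=1/4$. Moreover, for $1\le k\le N$:
\begin{enumerate}
\item $\breve x^k\in\dom F_k$, and $E_k$ is $C^2$ near $\dom F_k$, with $-w\Id\le\nabla^2E_k\le L\Id$ on $\dom F_k$.
\item $0<\theta\le1/8$, $2\tau\max\{L,\lambda\}\le1$, and $2\tau w\le\theta$.
\item If $\delta<\infty$, then Assumption~\ref{ass:local}\,(i) holds with $0<\mu\tau\le\theta$ and $r_k\ge0$. Also $\Psi_k\le\delta^2/2$, where \eqref{eq:Psi} is formed with $\mu/3$ in place of $\mu$, and with $\bar r_k:=r_k+e_k+2\theta\tau\ell^2$.
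\end{enumerate}
\end{assumption}

Thus $\vartheta=3/4$ and $D^2/\sigma=4\tau\ell^2$.

It remains to measure the change between frames. Let $\zeta^k:=g^k-\nabla E_k(\breve x^k)$. Imagine a second step of Algorithm~\ref{alg:damped} on frame $k$, starting from $(x^k,a^k,y^k)$ with the gradient $\nabla E_k(x^k)+\zeta^k$. Let $v^{k,+}$ be the resulting change in $(x,y)$. The \emph{variation} records how much the residual grows when we move to the next frame instead:
\[
  \nu_1:=\frac{|v^1|_1}\tau,
  \qquad
  \nu_k:=\frac{\bigl(|v^k|_k-|v^{k-1,+}|_{k-1}\bigr)_+}\tau\quad(k\ge2),
  \qquad
  V_N:=\sum_{k=1}^N\nu_k .
\]
This makes sense for every predictor. If the predictor preserves the regulariser, as the identity does for a fixed regulariser, then $V_N$ is controlled by the variation of the gradients.

\begin{lemma}\label{lem:variation}
Let Assumption~\ref{ass:damped} hold.
\begin{enumerate}
\item Let $k\ge2$ and $(\breve x^k,\breve a^k,\breve y^k)=(Wx^{k-1},Wa^{k-1},Ty^{k-1})$ for unitary $W$ and $T$ with $F_k\circ W=F_{k-1}$, $G_k\circ T=G_{k-1}$, and $K_kW=TK_{k-1}$. Then
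\[
  \nu_k\le2\norm{g^k-W(\nabla E_{k-1}(x^{k-1})+\zeta^{k-1})}.
\]
\item If $\breve a^1=\breve x^1$, $\breve y^1\in\partial G_1(K_1\breve x^1)$, and $\xi\in\partial F_1(\breve x^1)+g^1+K_1^*\breve y^1$, then $\nu_1\le2\norm\xi+3\theta\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $(x,y)$ step solves $0\in\mathcal A(u)+M_k(u-\breve u^k)$ for a monotone operator $\mathcal A$. Suppose that $u'$ solves the same inclusion with $(\xi,\eta)$ in place of $0$. Testing the difference with $u^k-u'$ and using \eqref{eq:normbounds} gives
\[
  |u^k-u'|_k\le\tfrac2{\sqrt3}\bigl(\tau\norm\xi+\sqrt{\tau\sigma}\norm\eta\bigr).
\]
In (i), $(W,T)$ is an isometry from $|\cdot|_{k-1}$ to $|\cdot|_k$. It maps the imagined second step on frame $k-1$ to such a $u'$, with $\eta=0$ and $\xi$ the difference of the gradients. In (ii), we take $u'=\breve u^1$ and $\eta=\theta\breve y^1/\sigma$, for which $\sqrt{\tau\sigma}\norm\eta\le2\theta\tau\ell$.
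\end{proof}

\subsection{Regret analysis}

The contraction of the residual is global, and does not involve the comparison sequence.

\begin{lemma}[Residual estimate]\label{lem:residual}
Under Assumption~\ref{ass:damped},
\[
  \sum_{k=1}^N|v^k|_k\le\frac{9\tau V_N}\theta+27\theta\sum_{k=1}^N\norm{\breve x^k-\breve a^k}.
\]
\end{lemma}

\begin{proof}
Fix $k$ and drop it from the notation. Write $v^+=v^{k,+}$ and $v_a:=a-\breve a=\theta(\breve x-\breve a)$. We have $\nabla E(x)-\nabla E(\breve x)=Hv_x$ for the self-adjoint operator $H:=\int_0^1\nabla^2E(\breve x+tv_x)\,dt$. By Assumption~\ref{ass:damped}, $Z:=\tau H+\theta\Id$ satisfies $\frac\theta2\Id\le Z\le\frac34\Id$.

Subtract the implicit form of the actual step from that of the imagined second step, and test with $2\tau v^+$. The skew terms cancel, and $\partial F$ and $\partial G^*$ are monotone. Pythagoras' identity therefore gives
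\[
  |v^+|^2-|v|^2+|v^+-v|^2+2\iprod{Zv_x}{v_x^+}+2\theta\tfrac\tau\sigma\norm{v_y^+}^2\le2\theta\iprod{v_a}{v_x^+}.
\]
By polarisation and \eqref{eq:normbounds},
\[
  2\iprod{Zv_x}{v_x^+}\ge\iprod{Zv_x^+}{v_x^+}-\iprod{Z(v_x^+-v_x)}{v_x^+-v_x}\ge\tfrac\theta2\norm{v_x^+}^2-|v^+-v|^2 .
\]
Using \eqref{eq:normbounds} again, we obtain $(1+\theta/4)|v^+|^2\le|v|^2+3\theta\norm{v_a}\,|v^+|$. Since $(1+\theta/4)^{-1/2}\le1-\theta/9$ for $\theta\le1/8$, it follows that $|v^+|\le(1-\theta/9)|v|+3\theta\norm{v_a}$. By the definition of the variation,
\[
  |v^{k+1}|_{k+1}\le(1-\theta/9)|v^k|_k+3\theta^2\norm{\breve x^k-\breve a^k}+\tau\nu_{k+1}.
\]
Summing this over $1\le k<N$ and adding $|v^1|_1=\tau\nu_1$ proves the claim.
\end{proof}

The movement of the anchor thus feeds the residual. The coupling term $\Phi$ pays for exactly this, which leads to our main upper bound.

\begin{theorem}\label{thm:damped}
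Let Assumption~\ref{ass:damped} hold for Algorithm~\ref{alg:damped}. Then
\begin{multline}\label{eq:main}
  \Reg_N+\sum_{k=1}^N\Bigl(\frac\gamma2\norm{x^k-\bar x^k}^2+\Phi(x^k,a^k)\Bigr)+\frac{s_N^2}{2\tau}\\
  \le\frac{s_0^2}{2\tau}+\sum_{k=1}^N(\epsilon_k+e_k)+C\tau\ell\Bigl(\frac{V_N}\theta+\ell N\theta\Bigr).
\end{multline}
If $\delta<\infty$, then also $\frac34\norm{x^k-\bar x^k}^2\le s_k^2\le\Psi_k$ for all $1\le k\le N$.
\end{theorem}

\begin{proof}
Since $\dom G_k^*\subset B(0,D)$, the function $G_k^\theta$ is $D$-Lipschitz, and $G_k-2\theta\tau\ell^2\le G_k^\theta\le G_k$. Let $\mathbf h_k$ be the model function of the lifted problem, formed with $\lambda+2\theta/\tau\le\vartheta/\tau$ in place of $\lambda$. We have
\[
  \iprod{\nabla\Phi(\breve{\mathbf x}^k)}{\mathbf x-\bar{\mathbf x}^k}=\Phi(\mathbf x)+\Phi(\breve{\mathbf x}^k)-\Phi(\mathbf x-\breve{\mathbf x}^k)
  \quad\text{and}\quad
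  \Phi(\mathbf x-\breve{\mathbf x}^k)\le\frac\theta\tau\norm{\mathbf x-\breve{\mathbf x}^k}^2 .
\]
For $\mathbf x,\breve{\mathbf x}^k\in B(\bar{\mathbf x}^k,\delta)$, Assumption~\ref{ass:three} thus gives
\begin{equation}\label{eq:liftedmodel}
  \mathbf h_k(\mathbf x)\ge J_k(x)-J_k(\bar x^k)+\frac\gamma2\norm{x-\bar x^k}^2+\Phi(\mathbf x)+\Phi(\breve{\mathbf x}^k)-e_k-2\theta\tau\ell^2 .
\end{equation}
Observe that
\begin{equation}\label{eq:three}
  \norm{\mathbf x-\bar{\mathbf x}^k}^2\le3\norm{x-\bar x^k}^2+3\norm{x-a}^2 .
\end{equation}
If $\delta<\infty$, then \eqref{eq:liftedmodel}, \eqref{eq:three}, and Assumption~\ref{ass:damped}\,(iii) verify \eqref{eq:modelgrowth} for the lifted problem, with the factor $\mu/3$. Lemma~\ref{lem:confine} then proves the last claim. In either case, \eqref{eq:liftedmodel} applies at $\mathbf x=\mathbf x^k$.

By \eqref{eq:norm}, $\varrho_k\le|v^k|_k/\sqrt{\tau\sigma}=2\Lambda|v^k|_k$. Lemma~\ref{lem:step} for the lifted problem hence gives
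\begin{equation}\label{eq:liftedstep}
  \mathbf h_k(\mathbf x^k)+\frac{s_k^2}{2\tau}\le\frac{s_{k-1}^2}{2\tau}+\epsilon_k+4\ell|v^k|_k .
\end{equation}
By Lemma~\ref{lem:residual} and Young's inequality,
\[
  4\ell\sum_{k=1}^N|v^k|_k
  \le\frac{36\tau\ell V_N}\theta+108\ell\theta\sum_{k=1}^N\norm{\breve x^k-\breve a^k}
  \le\frac{36\tau\ell V_N}\theta+\sum_{k=1}^N\Phi(\breve{\mathbf x}^k)+CN\theta\tau\ell^2 .
\]
Summing \eqref{eq:liftedstep} over $k$ and inserting \eqref{eq:liftedmodel}, the terms $\Phi(\breve{\mathbf x}^k)$ cancel. This proves \eqref{eq:main}.
\end{proof}

The next corollary turns Theorems \ref{thm:pd} and \ref{thm:damped} into rates. It applies to local and nonconvex problems as well.

\begin{corollary}\label{cor:rates}
Suppose that either
\begin{itemize}[nosep]
\item Theorem~\ref{thm:damped} applies with $\theta=n/N$, $n\ge1$, and $V_N\le5\ell n^2/N$; or
\item Theorem~\ref{thm:pd} applies with $\tau\sigma\Lambda^2=1/4$, and $n=N$.
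\end{itemize}
Then the following hold.
\begin{enumerate}
\item Let $\gamma\ge0$, $\sum_{k=1}^Np_k\le P$, and $\tau\le R/\ell$. Suppose that each $\dom F_k$ has diameter at most $R$, and that the initial and predicted points have their primal components in $\dom F_k$ and their dual components in $B(0,D)$. Then, for $Q:=\min\{1+P/R,n\}$,
\[
  \Reg_N\le C\Bigl(\frac{R^2Q}\tau+\tau\ell^2n\Bigr)+\sum_{k=1}^Ne_k .
\]
\item Let $0<\beta\tau\le n/N$ and $s_0^2+\sum_{k=1}^Np_k^2\le S$. Then
\[
  \Reg_N+\frac{\gamma-\beta}2\sum_{k=1}^N\norm{x^k-\bar x^k}^2\le C\Bigl(\frac S{\beta\tau^2}+\tau\ell^2n\Bigr)+\sum_{k=1}^Ne_k .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In both alternatives, the last term of \eqref{eq:main} or \eqref{eq:true} is at most $C\tau\ell^2n$.

(i) By \eqref{eq:normbounds}, $s_k^2$ and $\breve s_k^2$ are at most $3R^2+32\tau^2\ell^2\le36R^2$. Hence $\epsilon_k\le6Rp_k/\tau$ and $p_k\le6R$. This proves the claim if $Q=1+P/R$ or $n=N$. In the remaining case, $Q=n$ and we use Algorithm~\ref{alg:damped}. The triangle inequality gives $\breve s_k-s_k\le|v^k|_k+\theta R$. By Lemma~\ref{lem:residual},
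\[
  \frac{s_0^2-s_N^2}{2\tau}+\sum_{k=1}^N\epsilon_k
  =\sum_{k=1}^N\frac{\breve s_k^2-s_k^2}{2\tau}
  \le\frac{6R}\tau\bigl(45\tau\ell n+28Rn\bigr)\le\frac{CR^2n}\tau .
\]

(ii) Since $\beta\tau\le1$, Young's inequality gives $\epsilon_k\le\frac\beta{12}s_{k-1}^2+\frac7{2\beta\tau^2}p_k^2$. For $k\ge1$, \eqref{eq:normbounds} and \eqref{eq:three} give
\[
  \frac\beta{12}s_k^2\le\frac\beta2\norm{x^k-\bar x^k}^2+\Phi(x^k,a^k)+3\tau\ell^2\frac nN,
\]
where the term $\Phi$ is absent for Algorithm~\ref{alg:pd}. The terms involving $s_0$ sum to at most $s_0^2/(\beta\tau^2)$. Inserting these estimates in \eqref{eq:main} or \eqref{eq:true} proves the claim.
\end{proof}

\begin{remark}[Negative growth factors]
If $\gamma>0$, we take $\beta=\gamma$ in (ii). Suppose instead that $\gamma\le0$, and that Assumption~\ref{ass:local}\,(i) holds. Take $\beta=\mu/2$, and let $\Theta$ be the right-hand side of (ii) plus $\sum_{k=1}^Nr_k$. Then $\sum_{k=1}^N\norm{x^k-\bar x^k}^2\le4\Theta/\mu$, and consequently $\Reg_N\le2(1+|\gamma|/\mu)\Theta$.
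\end{remark}

\subsection{Optimality}

We now fix $F$, $G$, and $K$, so that only $E_k$ changes. An \emph{$m$-product method} is any deterministic procedure of the following kind. It knows $F$, $G$, all the constants, and a saddle point $(x^0,y^0)$ of $\mathcal L_0$. On frame $k$, it receives the entire function $E_k$, makes at most $m$ queries of the form $Kx$ or $K^*y$, and outputs $x^k$. Its memory and its other computations are unrestricted. With the identity predictor, Algorithms \ref{alg:pd} and \ref{alg:damped} are $2$-product methods.

\begin{lemma}\label{lem:lower}
Let $1\le Q\le n\le N$ be integers, $\gamma_0\ge0$, and $\rho>0$. Let $X=Y$ be infinite-dimensional, $G=D\norm\cdot$, and $(x^0,y^0)=0$. Let $F$ be zero or the indicator function of $B(0,\rho)$. For every $m$-product method, there are $K$ with $\norm K\le\Lambda$, and $E_k=\frac{\gamma_0}2\norm\cdot^2+\iprod{\xi_k}\cdot$ with $\xi_0=0$ and $\sum_{k=1}^N\norm{\xi_k-\xi_{k-1}}\le\ell n^2/N$, such that
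\[
  \Reg_N\ge\frac{\ell\rho\sqrt{nQ}}{68m}-\frac{\gamma_0}2N\rho^2
\]
for each of two comparison sequences in $B(0,\rho)$. The first has $\sum_{k=1}^N\norm{\bar x^k-\bar x^{k-1}}\le2\rho(Q-1)$. The second has $\bar x^0=0$ and $\sum_{k=1}^N\norm{\bar x^k-\bar x^{k-1}}^2\le64Q^2\rho^2/N$.
\end{lemma}

\begin{proof}
\emph{The problem.} Divide the first frames into $n$ blocks of length $I:=\lfloor N/n\rfloor$. Let $d:=mI+1\le2mN/n$ and $\chi:=\ell n/(6mN)$. For orthonormal families $\mathsf e_{j,i}\in X$ and $\mathsf f_{j,i}\in Y$, to be chosen below, set
\[
  Kx:=\frac\Lambda2\sum_{j=1}^n\sum_{i=1}^{2d-1}\iprod{\mathsf e_{j,i+1}-\mathsf e_{j,i}}{x}\,\mathsf f_{j,i},
  \qquad
  \xi_k:=-\frac\chi{\sqrt d}\sum_{i=1}^d\mathsf e_{j,i}\quad\text{for $k$ in block $j$}.
\]
After the last block, set $\xi_k:=0$. Then $\norm K\le\Lambda$, and the variation of $\xi_k$ is at most $2n\chi\le\ell n^2/N$.

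\emph{The choice of the vectors.} We choose the vectors while the method runs. Each new vector is orthogonal to all the earlier vectors, queries, and outputs in its space. At the start of block $j$, we choose $\mathsf e_{j,i}$ for $i\le d$ and $\mathsf f_{j,i}$ for $i<d$. On receiving the $t$th query of the block, we choose $\mathsf f_{j,d+t-1}$ and $\mathsf e_{j,d+t}$. In the sum defining $Kx$ or $K^*y$, every term that involves a vector still to be chosen then vanishes. We can therefore answer consistently with the final $K$. At the end of the block, we choose the remaining vectors with index $j$.

Since the block contains at most $d-1$ queries, $\mathsf e_{j,2d}$ is chosen at its end. Thus $\iprod{\mathsf e_{j,2d}}{x^k}=0$ for all $k$ in block $j$. Telescoping along the chain gives $|\iprod{\mathsf e_{j,i}}{x^k}|\le\sqrt{2d}\,(2/\Lambda)\norm{Kx^k}$ for all $i$. Hence
\[
  |\iprod{\xi_k}{x^k}|\le\frac{2\sqrt2\,\chi d}\Lambda\norm{Kx^k}\le D\norm{Kx^k}.
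\]
It follows that $J_k(x^k)\ge0$ on every frame.

\emph{The comparison sequences.} Group the first blocks into $Q$ epochs of $\bar n:=\lfloor n/Q\rfloor$ blocks. Each epoch has $H:=\bar nI\ge N/(4Q)$ frames. Let $z_q$ be the normalised sum of the $2d\bar n$ vectors $\mathsf e_{j,i}$ that belong to epoch $q$. Then $Kz_q=0$. Moreover, $\iprod{\xi_k}{z_q}=-\chi/\sqrt{2\bar n}$ during epoch $q$, and $\iprod{\xi_k}{z_q}=0$ at other times. On the $t$th frame of epoch $q$, take $\bar x^k:=\rho\varphi(t)z_q$.

For the first sequence, let $\varphi\equiv1$, and extend $\bar x^k$ by its first and last values. It makes $Q-1$ jumps of length at most $2\rho$. For the second, let $\varphi(t):=2\min\{t,H+1-t\}/(H+1)$, and extend $\bar x^k$ by zero. It makes at most $Q(H+1)$ steps of length at most $4\rho/(H+1)$. This gives the stated path bounds. In both cases, $0\le\varphi\le1$ and $\sum_{t=1}^H\varphi(t)\ge H/2$. Therefore
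\[
  \Reg_N+\frac{\gamma_0}2N\rho^2\ge\frac{QH}2\,\frac{\chi\rho}{\sqrt{2\bar n}}\ge\frac{N\chi\rho}8\sqrt{\frac Q{2n}}\ge\frac{\ell\rho\sqrt{nQ}}{68m}.\qedhere
\]
\end{proof}

By the \emph{minimax regret}, we mean the infimum over $m$-product methods of the supremum of $\Reg_N$ over the admissible problems and comparison sequences.

\begin{theorem}\label{thm:minimax}
Let $m\ge2$ and $V\ge\ell/N$, and set $n:=\min\{N,\sqrt{NV/\ell}\}$. Consider all problems with fixed $F$, $G$, and $K$ as in Assumption~\ref{ass:basic}, and with convex $C^2$ data terms that satisfy
\[
  \nabla^2E_k\le L\Id
  \qquad\text{and}\qquad
  \sum_{k=1}^N\sup_{x\in\dom F}\norm{\nabla E_k(x)-\nabla E_{k-1}(x)}\le V .
\]
\begin{enumerate}
\item Require $\dom F$ to have diameter at most $R$, and $\sum_{k=1}^N\norm{\bar x^k-\bar x^{k-1}}\le P$. Up to factors that depend only on $m$ and $LR/\ell$, the minimax regret is
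\[
  \ell R\sqrt{n\min\{1+P/R,\,n\}}.
\]
\item Require $\nabla^2E_k\ge\gamma_0\Id$ for some $\gamma_0\in(0,L]$, and $\norm{\bar x^0-x^0}^2+\sum_{k=1}^N\norm{\bar x^k-\bar x^{k-1}}^2\le S$, where $n\le\gamma_0^2N^3S/\ell^2\le n^4$. Up to factors that depend only on $m$ and $L/\gamma_0$, the minimax regret is
\[
  \bigl(\ell^4n^2S/\gamma_0\bigr)^{1/3}.
\]
\end{enumerate}
Both rates are attained by Algorithm~\ref{alg:damped} if $n\le N/8$, and by Algorithm~\ref{alg:pd} otherwise.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Use exact gradients, the identity predictor, $a^0=x^0$, and $\bar y^k=y^0$. Then $s_0\le\sqrt2\norm{x^0-\bar x^0}$ and $p_k\le\sqrt2\norm{\bar x^k-\bar x^{k-1}}$. Taylor expansion at $\breve x^k$ gives
\begin{equation}\label{eq:taylor}
  \iprod{\nabla E_k(\breve x^k)}{x-\bar x^k}\ge E_k(x)-E_k(\bar x^k)+\frac{\gamma_0}2\norm{\breve x^k-\bar x^k}^2-\frac L2\norm{x-\breve x^k}^2,
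\end{equation}
with $\gamma_0=0$ in (i). Thus the three-point inequality holds with $\delta=\infty$, $e_k=0$, $\gamma=\gamma_0/2$, and $\lambda=2L$. Also $w=0$.

If $n\le N/8$, take $\theta=n/N$. Lemma~\ref{lem:variation} then gives $V_N\le2V+3\theta\ell\le5\ell n^2/N$. If $n>N/8$, use the second alternative of Corollary~\ref{cor:rates}, which costs only a constant factor. In (i), apply the corollary with $\tau=c(R/\ell)\sqrt{\min\{1+P/R,n\}/n}$. In (ii), apply it with $\beta=\gamma_0/2$ and $\tau=c(S/(\gamma_0\ell^2n))^{1/3}$; the upper restriction on $S$ gives $\gamma_0\tau\le cn/N$. All the step length conditions hold when $c$ is small enough in terms of $LR/\ell$ or $L/\gamma_0$, respectively.

\emph{Lower bounds.} We apply Lemma~\ref{lem:lower} with $n_0:=\lfloor n\rfloor\ge n/2$ in place of $n$. For (i), take $\gamma_0=0$, $\rho=R/2$, $F$ the indicator function, $Q=\lfloor\min\{1+P/R,n\}\rfloor$, and the first comparison sequence.

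For (ii), let $q:=(\gamma_0^2N^3S/(\ell^2n))^{1/3}\in[1,n]$. Take $F=0$, $Q=\lfloor q\rfloor$, and $\rho=\ell\sqrt{n_0Q}/(68m\gamma_0N)$. The second comparison sequence is admissible, since $64Q^2\rho^2/N\le\ell^2nq^3/(\gamma_0^2N^3)=S$. The regret against it is at least
\[
  \frac{\ell^2n_0Q}{2(68m)^2\gamma_0N}\ge\frac{\ell^2nq}{8(68m)^2\gamma_0N}=\frac{(\ell^4n^2S/\gamma_0)^{1/3}}{8(68m)^2}.\qedhere
\]
\end{proof}

\begin{remark}[Parameter choice]
The optimal $\tau$ and $\theta$ depend on $V$ and on $P$ or $S$. If these are unknown, we can run the method on a dyadic grid of parameters and report on each frame the iterate with the smallest $J_k$. In case (i), $O(\log^2N)$ copies suffice.
\end{remark}

\section{The online EIT problem}
\label{sec:eit}

\subsection{Problem description}

We represent the conductivity $x$ in a finite element space, and restrict its nodal values to a box $\mathcal C$ with positive lower bounds. Let $A$ map $x$ to the weighted electrode currents of the complete electrode model. We take $F_k$ to be the indicator function of $\mathcal C$, and
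\[
  E_k(x)=\tfrac12\norm{A(x)-b_k}^2,
  \qquad
  G_k(K_kx)=\alpha\TV(x)=\alpha\norm{Kx}_{2,1},
\]
where $K$ is the discrete gradient. Thus $\ell=\alpha\ell_1$, with $\ell_1$ independent of $\alpha$. We only use that $A$ is $C^2$ near $\mathcal C$, with $\norm{A'}\le A_1$ and $\norm{A''}\le A_2$ on $\mathcal C$. For the finite element forward model, this holds because $A$ is rational with no poles on $\mathcal C$. For the continuous model, see \cite[Section 3.2]{source}.

\begin{assumption}[Null space condition and noise level]\label{ass:eit}
There are $c_0,C_0>0$ such that, for all $k$ and all $x\in\mathcal C$, the ground truth $\bar x^k\in\mathcal C$ satisfies $\norm{A(\bar x^k)-b_k}\le C_0\alpha$ and
\begin{equation}\label{eq:nsp}
  c_0\norm{x-\bar x^k}\le\TV(x)-\TV(\bar x^k)+C_0\norm{A'(\bar x^k)(x-\bar x^k)}.
\end{equation}
\end{assumption}

Conditions of this type are standard in sparse recovery \cite{chandrasekaran,grasmair}. Since $\TV$ is Lipschitz, \eqref{eq:nsp} follows from the uniform injectivity of $A'(\bar x^k)$ assumed in \cite[Theorem 3.6]{source}. It is strictly weaker. For a single frame, by compactness, it suffices that $\TV'(\bar x^k;h)>0$ for all nonzero $h\in\ker A'(\bar x^k)$. For a constant $\bar x^k$, this holds on every connected mesh, provided that $A'(\bar x^k)1\ne0$. Injectivity, by contrast, is impossible with the 2917 nodes and 240 measurements of the experiments in \cite{source}.

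\subsection{Three-point inequalities and tracking}

\begin{theorem}\label{thm:eit}
Let Assumption~\ref{ass:eit} hold. Run Algorithm~\ref{alg:pd} with exact gradients, $\breve x^k\in\mathcal C$, and $\tau\sigma\Lambda^2=1/4$. There are $c,\alpha_0,C_1>0$, depending only on $c_0$, $C_0$, $A_1$, $A_2$, $\ell_1$, and the diameter of $\mathcal C$, with the following property. If
\[
  \alpha\le\alpha_0,\qquad \tau\le c,\qquad s_0\le c\sqrt\alpha,\qquad\text{and}\qquad p_k\le c\tau\alpha\quad\text{for all }k,
\]
then Assumptions \ref{ass:three} and \ref{ass:local} hold with $\delta=2c\sqrt\alpha$ for every $N$, and
\[
  \limsup_{k\to\infty}\norm{x^k-\bar x^k}\le2C_1\alpha .
\]
For Algorithm~\ref{alg:damped} with $\theta\le1/8$ and $\tau\le c\theta$, the same conditions yield Assumption~\ref{ass:damped} and the same error bound.
\end{theorem}

\begin{proof}
We may assume that $\alpha\le1$ and $c\le1/2$. Consider any $\delta\in[C_1\alpha,2c\sqrt\alpha]$. The Hessian
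\[
  \nabla^2E_k(x)=A'(x)^*A'(x)+\iprod{A(x)-b_k}{A''(x)}
\]
is bounded in norm on $\mathcal C$ by a constant $L$. On $\mathcal C\cap B(\bar x^k,\delta)$, it is at least $-w_\delta\Id$ for $w_\delta:=A_2(C_0\alpha+A_1\delta)$. Hence \eqref{eq:taylor} holds there with $-w_\delta$ in place of $\gamma_0$. This gives the three-point inequality with $\gamma=-2w_\delta$, $\lambda=L+2w_\delta$, and $e_k=0$.

Next, let $x\in\mathcal C\cap B(\bar x^k,\delta)$, and write $d:=\norm{x-\bar x^k}$ and $t:=\norm{A(x)-A(\bar x^k)}$. We have $E_k(x)-E_k(\bar x^k)\ge t^2/2-C_0\alpha t$ and $\norm{A'(\bar x^k)(x-\bar x^k)}\le t+A_2d^2/2$. For small $c$, we also have $C_0A_2\delta\le c_0$ and $4w_\delta\delta\le c_0\alpha$. Thus \eqref{eq:nsp} gives
\[
  J_k(x)-J_k(\bar x^k)\ge\frac{t^2}2-2C_0\alpha t+\frac{c_0\alpha}2d\ge\mu d^2-2C_0^2\alpha^2
  \qquad\text{for}\qquad\mu:=\frac{c_0\alpha}{2\delta}.
\]
Since $w_\delta\le\mu/2$, Assumption~\ref{ass:local}\,(i) holds with $r_k=2C_0^2\alpha^2$. In \eqref{eq:Psi}, we then have
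\[
  \psi_k\le\Bigl(\frac{80c^2}{c_0^2}+\frac{32(C_0^2+8\ell_1^2)}{c_0C_1}\Bigr)\delta^2 .
\]
We choose $C_1$ large, and then $c$ small, so that $\psi_k\le\delta^2/32$, $\mu\tau\le1$, and $\tau\lambda\le3/4$. This is possible because $\mu\le c_0/(2C_1)$. Finally, we choose $\alpha_0$ so that the range of $\delta$ is nonempty.

If $s_0\le\delta/2$, then $\Psi_k\le\delta^2/4$ for all $k$. Taking $\delta=2c\sqrt\alpha$ proves the first claim. Moreover, Theorem~\ref{thm:pd} shows that eventually $s_k^2\le\Psi_k\le\delta^2/16$. From such a frame onwards, we can repeat the argument with $\delta/2$, as long as $\delta/2\ge C_1\alpha$. After finitely many repetitions, the iterates remain in $B(\bar x^k,\delta)$ for some $\delta<2C_1\alpha$.

For Algorithm~\ref{alg:damped}, take $w=L$. The bound $\tau\le c\theta$ ensures $2\tau w\le\theta$ and $\mu\tau\le\theta$. Replacing $\mu$ by $\mu/3$ and adding $2\theta\tau\ell^2$ to $r_k$ multiplies the bound on $\psi_k$ by at most an absolute constant. We may therefore argue in the same way with Theorem~\ref{thm:damped}.
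\end{proof}

Choosing $\alpha$ proportional to the noise level thus gives a linear error bound on each late frame, with a step length independent of the noise. For the identity predictor, Lemma~\ref{lem:variation} also gives $\nu_k\le2A_1\norm{b_k-b_{k-1}}$ for $k\ge2$. The variation in Theorem~\ref{thm:damped} can then be estimated from the measurements.

\section{Conclusions}

For Lipschitz regularisers, online primal-dual splitting controls the dynamic regret of the original objective, and does so locally for all time under persistent errors. With damping, the effective number of frames becomes $\min\{N,\sqrt{NV/\ell}\}$, and for convex problems this cannot be improved.

Some questions remain. Our lower bound concerns deterministic methods in high dimension, and the strongly convex rate is shown to be sharp only in the stated range of $S$. For predictors that do not preserve the regulariser, such as non-rigid flows, Theorem~\ref{thm:damped} applies, but we have given no a priori bound on $V_N$. Finally, we have not verified \eqref{eq:nsp} for the phantoms of \cite{source}, nor evaluated the damped method numerically.

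\end{document}
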